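\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=0pt, topsep=2pt}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\ms}{\mathcal S}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sgn}{sgn}

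\title{Short Proofs for the MHV Gravity Divisor and\\ the Ideal of the Pentad Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Koefler, Ventura and Yu on the Hodges matrix.
The theorem on the MHV gravity divisor follows from two observations in linear algebra.
For the theorem on the pentad variety, we show directly that the relations among the slopes determined by points in the plane are generated by cubics.
The argument uses neither Martin's structure theorem for the slope variety nor a computer.
It also removes the restriction to at most ten particles: the saturated pentad ideal is always prime, as Koefler, Ventura and Yu conjectured.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Hodges \cite{Hod12} expressed the tree-level maximally helicity violating (MHV) amplitude of gravity through a minor of one symmetric matrix.
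Koefler, Ventura and Yu \cite{KVY26} recently proved two main theorems about this matrix.
One describes the zeros of the amplitude by means of a blow-up, and the other concerns the relations among the off-diagonal entries.
We give simpler proofs of both, and strengthen the second.

\medskip

Let $\lambda,\wt\lambda$ be $2\times n$ matrices of rank two, with columns $\lambda_i,\wt\lambda_i$ and $2\times2$ minors $p_{ij},q_{ij}$.
Up to row operations, the pairs with $\sum_i\lambda_i\wt\lambda_i^T=0$ form the flag variety $\F_n=\operatorname{Fl}(2,n-2;n)$.
On the open set $\F_n^\circ$ where no $p_{ij}$ vanishes, the \emph{Hodges matrix} $\Phi$ is given by
\begin{equation}\label{eq:hodges}
 \Phi_{ij}=\frac{q_{ij}}{p_{ij}}\quad(i\neq j),\qquad
 \Phi_{ii}=-\sum_{j\neq i}\frac{q_{ij}}{p_{ij}}\,
 \frac{\langle \lambda_j\xi\rangle\langle \lambda_j\eta\rangle}{\langle \lambda_i\xi\rangle\langle \lambda_i\eta\rangle}.
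\end{equation}
Here $\langle uv\rangle=\det(u,v)$, and $\xi,\eta\in\C^2$ are any vectors for which the denominator is nonzero.
For a triple $R=\{i<j<k\}$ put $p_R=p_{ij}p_{ik}p_{jk}$, and let $A_R^C$ denote a matrix $A$ with the rows $R$ and the columns $C$ removed.

The kernel of $\Phi$ contains a natural three-dimensional space $\cK$, recalled in Section~\ref{sec:gravity}.
The pair $\wt H=([\Phi],\cK)$ therefore takes values in
\[
 \Sigma=\{([A],K)\in\PP(\Sym_\C(n))\times\Gr(3,n)\mid AK=0\}.
\]
This is the blow-up of the variety of symmetric matrices of rank at most $n-3$ along its singular locus.
Let $E$ be the exceptional divisor.
The following is \cite[Theorem 1.2]{KVY26}, in the more detailed form given in Section~3 of that paper.

\begin{theorem}[The MHV gravity divisor]\label{thm:gravity}
Let $n\geq5$.
\begin{enumerate}
\item[(i)] The map $\wt H$ is a morphism on $\F_n^\circ$, and $D_H^\circ\coloneqq\wt H^*E$ is an effective Cartier divisor.
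\item[(ii)] For any triples $R$ and $C$, Hodges' formula
\[
 \Delta_H=\pm\frac{\det\Phi_R^C}{p_R\,p_C}
\]
is a local equation of $D_H^\circ$. Up to sign, it does not depend on $R$ and $C$.
\item[(iii)] $\Delta_H$ is the determinant of the form induced by $\Phi$ on $\C^n/\cK$. Thus $D_H^\circ$ is supported where this form degenerates.
\end{enumerate}
\end{theorem}

The proof in \cite{KVY26} glues $\Phi$ from local sections of an auxiliary vector bundle, compares minors by the Cauchy--Binet and Jacobi formulas, and quotes the generic rank of $\Phi$.
We work with a $2\times2$ matrix and a single chart of $\Sigma$, and we include the rank and the description of the blow-up.
The kernel relation, and the independence of $\xi,\eta$ and of $R,C$, go back to Hodges \cite{Hod12}.
Taking two of the $\lambda_i$ as reference vectors, as we do for the rank, is also a familiar device \cite{FH12}.

\medskip

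Now drop the condition $\sum_i\lambda_i\wt\lambda_i^T=0$.
The closure of the set of points $[q_{ij}/p_{ij}]_{i<j}$ is the \emph{pentad variety} $\Pen_n=\Gr(2,n):\Gr(2,n)$.
It lies in the projective space with coordinate ring $Z_n=\C[z_{ij}\mid 1\leq i<j\leq n]$, where we set $z_{ji}=z_{ij}$.
The \emph{pentad} of factor analysis \cite{DSS07} is the twelve-term quintic
\[
 \pen_{12345}=\frac1{10}\sum_{\sigma\in S_5}\sgn(\sigma)\,
 z_{\sigma(1)\sigma(2)}z_{\sigma(2)\sigma(3)}z_{\sigma(3)\sigma(4)}z_{\sigma(4)\sigma(5)}z_{\sigma(5)\sigma(1)}.
\]
Let $J^p_n\subset Z_n$ be generated by the pentads on all five-element subsets of $[n]$, and let $I^p_n=J^p_n:(\prod_{i<j}z_{ij})^\infty$.

\begin{theorem}\label{thm:pentad}
For every $n\geq3$, the variety $\Pen_n$ is irreducible of dimension $3n-7$, and its prime vanishing ideal is $I^p_n$.
\end{theorem}

This contains \cite[Theorem 1.3]{KVY26}, where the vanishing ideal is shown to be $\sqrt{I^p_n}$ in general and $I^p_n$ for $n\leq10$.
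It also proves \cite[Conjecture 4.5]{KVY26}.

\medskip

Following \cite{KVY26}, we pass from $\Pen_n$ to Martin's \emph{affine slope variety} $\ms_h$ with $h=n-1$.
This is the closure of the set of vectors of slopes $m_{ij}=(y_j-y_i)/(x_j-x_i)$ determined by $h$ points $(x_i,y_i)\in\C^2$.
Each wheel in the complete graph $K_h$ gives a relation among the slopes, and the smallest wheels, the copies of $K_4$, give cubics.

\begin{theorem}\label{thm:cubics}
For every $h\geq2$, the vanishing ideal of $\ms_h$ is generated by the cubics of the subgraphs $K_4\subseteq K_h$.
\end{theorem}

The proof of \cite[Theorem 1.3]{KVY26} takes two results from Martin \cite{Mar06}.
The first is that the wheels generate the ideal of $\ms_h$.
Martin proves this by shelling a simplicial complex, counting its facets, and matching the count with a lower bound for the degree of $\ms_h$.
The second is a computational verification of Theorem~\ref{thm:cubics} for $h\leq9$, which accounts for the bound $n\leq10$.
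For larger $h$, Theorem~\ref{thm:cubics} was known up to radical, by \cite[Theorem 4.1.2]{Enk11} and again by \cite{KVY26}.

We use none of these results, and argue in two steps.
First, modulo the cubics and smaller wheels, a wheel relation is unchanged when two neighbors on its rim are exchanged.
Since reversing the rim changes its sign, it lies in the ideal of the cubics.
Second, we show that the wheels generate by an induction that shrinks part of the configuration to a point.
The forbidden paths in the second step, and the splitting of a graph without such paths at a cut vertex, are Martin's \cite[Sections 4 and 5]{Mar06}.
What is new is the exchange identity, and the direct induction that replaces the shelling and the degree count.

\medskip

\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} lists the standard facts we use.
Theorem~\ref{thm:gravity} is proved in Section~\ref{sec:gravity}, and Theorems~\ref{thm:pentad} and~\ref{thm:cubics} in Section~\ref{sec:pentad}.
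These two sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Spinors and Flags}

A pair with $\sum_i\lambda_i\wt\lambda_i^T=0$ corresponds to the flag formed by the row space of $\lambda$ and the kernel of $\wt\lambda$; see \cite{EPS24}.
The variety $\F_n$ is smooth and irreducible, and locally on $\F_n$ the matrices $\lambda,\wt\lambda$ can be chosen to have regular entries.
All formulas on $\F_n$ refer to such a choice.
For $v\in\C^2$, define $v^\perp\in\C^2$ by $u^Tv^\perp=\langle uv\rangle$ for all $u$.
Multiplying $\sum_j\lambda_j\wt\lambda_j^T=0$ by $\wt\lambda_i^\perp$ gives
\begin{equation}\label{eq:momentum}
 \sum_j q_{ij}\lambda_j=0\qquad\text{for all }i.
\end{equation}

\subsection*{Symmetric Determinantal Varieties}

Let $Y_r\subset\PP(\Sym_\C(n))$ be the variety of symmetric matrices of rank at most $r$, where $1\leq r<n$.
Its prime ideal is generated by the minors of size $r+1$ \cite{Kut74}, and its singular locus is $Y_{r-1}$.
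These classical facts serve only to identify the blow-up.

\subsection*{Initial Ideals}

For a monomial order, $\ini(f)$ is the largest monomial of $f$, and $\ini(I)$ is the initial ideal of $I$.
We need two textbook facts; see \cite[Chapter 15]{Eis95}.
\begin{enumerate}
\item[(G1)] If $J\subseteq I$ and $\ini(I)\subseteq\ini(J)$, then $I=J$.
\item[(G2)] Let $X_1,X_2$ be complex affine varieties with vanishing ideals $I_1,I_2$ in disjoint sets of variables.
Then the vanishing ideal $I_1+I_2$ of $X_1\times X_2$ has initial ideal $\ini(I_1)+\ini(I_2)$.
\end{enumerate}
Fact (G2) is a case of Buchberger's criterion for coprime initial monomials.

\section{The Hodges Map and its Divisor}\label{sec:gravity}

In this section $n\geq5$. We first find the kernel of $\Phi$ and then an equation for $E$.

\subsection{The Kernel of the Hodges Matrix}

\begin{lemma}\label{lem:kernel}
On $\F_n^\circ$, the entry $\Phi_{ii}$ is independent of $\xi,\eta$, and $\sum_j\Phi_{ij}\lambda_j\lambda_j^T=0$.
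\end{lemma}

\begin{proof}
The symmetric $2\times2$ matrix $S=\sum_{j\neq i}(q_{ij}/p_{ij})\lambda_j\lambda_j^T$ satisfies $S\lambda_i^\perp=-\sum_jq_{ij}\lambda_j=0$ by \eqref{eq:momentum}.
Hence $S=s\lambda_i\lambda_i^T$ for a scalar $s$.
Evaluating both sides on $(\xi^\perp,\eta^\perp)$ gives $s=-\Phi_{ii}$.
\end{proof}

Let $U$ be the $n\times3$ matrix with rows $(\lambda_{i1}^2,\lambda_{i1}\lambda_{i2},\lambda_{i2}^2)$, and let $\cK$ be its column space.
The lemma says that $\Phi U=0$.
By Vandermonde's formula, the minor of $U$ on the rows $R$ is $p_R$, which is nonzero on $\F_n^\circ$.
So $\cK$ is a point of $\Gr(3,n)$ with Pl\"ucker coordinates $p_R$.

Replacing $(\lambda,\wt\lambda)$ by $(g\lambda,\wt g\wt\lambda)$ fixes $\cK$ and multiplies $\Phi$ by $\det\wt g/\det g$.
Also $\Phi\neq0$, since some $q_{ij}$ is nonzero.
Therefore $\wt H=([\Phi],\cK)$ is a morphism $\F_n^\circ\to\Sigma$.

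\subsection{The Exceptional Divisor and its Pullback}

Write $\kappa_R$ for the Pl\"ucker coordinates of $K\in\Gr(3,n)$, and let $\Sigma_0\subset\Sigma$ be the chart $\kappa_{123}\neq0$.

\begin{lemma}\label{lem:chart}
On $\Sigma_0$, put $B=A_{123}^{123}$. Then
\begin{equation}\label{eq:minors}
 \det A_R^C=\pm\frac{\kappa_R\kappa_C}{\kappa_{123}^2}\,\det B,
\end{equation}
with a sign depending only on $R$ and $C$.
Moreover, $\Sigma$ is the blow-up of $Y_{n-3}$ along $Y_{n-4}$, and $E$ has the equation $\det B=0$ on $\Sigma_0$.
\end{lemma}

\begin{proof}
Write $K$ as the column space of $\binom{\mathrm{Id}_3}{-X}$, so that $K$ is the kernel of $\Pi=(X\ \ \mathrm{Id}_{n-3})$.
The symmetric form $A$ kills $K$, so it is pulled back along $\Pi$.
Comparing the last $n-3$ rows and columns shows that $A=\Pi^TB\,\Pi$.
Removing the rows $R$ and the columns $C$ leaves a product of three square matrices.
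The minor of $\Pi$ omitting the columns $R$ is $\pm\kappa_R/\kappa_{123}$, because up to sign both are the same minor of $X$.
This proves \eqref{eq:minors}.

The blow-up is the closure of the graph of $[A]\mapsto[\det A_R^C]_{R,C}$.
By \eqref{eq:minors}, this rational map is $[A]\mapsto\ker A$ followed by the closed embedding $K\mapsto[\pm\kappa_R\kappa_C]_{R,C}$.
The graph of $[A]\mapsto\ker A$ is open in $\Sigma$, and $\Sigma$ is irreducible, being a projective bundle over $\Gr(3,n)$.
So the blow-up is $\Sigma$.
By \eqref{eq:minors} again, the minors generate the ideal $(\det B)$ on $\Sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gravity}]
The morphism $\wt H$ maps $\F_n^\circ$ into $\Sigma_0$, with $\kappa_R=p_R$.
By Lemma~\ref{lem:chart}, the equation of $E$ pulls back to $\det B$, where $B=\Phi_{123}^{123}$, and
\[
 \frac{\det\Phi_R^C}{p_R\,p_C}=\pm\frac{\det B}{(p_{12}p_{13}p_{23})^2}.
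\]
The denominators are units and $\F_n^\circ$ is integral, so (i) and (ii) follow once we find a point where $\det B\neq0$.
Take any $\lambda$ with all $p_{ij}\neq0$, and set $\wt\lambda_3=(0,1)^T$ and $\wt\lambda_4=\dots=\wt\lambda_n=(1,0)^T$.
As $\lambda_1,\lambda_2$ is a basis, we can solve $\sum_i\lambda_i\wt\lambda_i^T=0$ for $\wt\lambda_1,\wt\lambda_2$.
Then $q_{ij}=0$ for $i,j\geq4$, so $B$ is diagonal.
Choosing $\xi=\lambda_1$ and $\eta=\lambda_2$ in \eqref{eq:hodges} gives
\[
 \Phi_{ii}=-\frac{p_{31}p_{32}}{p_{i3}p_{i1}p_{i2}}\neq0\qquad(i\geq4).
\]

For (iii), note that $B$ is the Gram matrix of the induced form in the basis $e_4,\dots,e_n$ of $\C^n/\cK$.
Let $\omega\in\det\cK$ be the wedge product of the columns of $U$.
Since $\omega\wedge e_4\wedge\dots\wedge e_n=\kappa_{123}\,e_1\wedge\dots\wedge e_n$, the standard identification $\det(\C^n/\cK)^\vee\cong\det\cK$ turns the determinant of the form into $\kappa_{123}^{-2}\det B\cdot\omega^{\otimes2}=\pm\Delta_H\,\omega^{\otimes2}$.
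\end{proof}

\section{Pentads and Slope Relations}\label{sec:pentad}

For a finite set $V$ of at least two integers, let $\C[m_V]$ be the polynomial ring in the variables $m_{ij}=m_{ji}$, for distinct $i,j\in V$.
Let $I_V\subset\C[m_V]$ be the kernel of the substitution $m_{ij}\mapsto(y_j-y_i)/(x_j-x_i)$.
Thus $I_{[h]}$ is the prime ideal of $\ms_h$.

\subsection{Pentad Variety}

Let $P_n\subset Z_n$ be the vanishing ideal of $\Pen_n$.
It is the kernel of the substitution $z_{ij}\mapsto q_{ij}/p_{ij}$, so it is prime, invariant under $S_n$, and contains no variable.
As in \cite{KVY26}, we write the Laurent ring $Z_n^\pm$ as $\C[t_i^{\pm1},m_{ij}^{\pm1}]$ by putting
\begin{equation}\label{eq:torus}
 z_{in}=t_i,\qquad z_{ij}=t_it_jm_{ij}\qquad(i,j<n).
\end{equation}

\begin{proposition}\label{prop:torus}
We have $P_nZ_n^\pm=I_{[n-1]}Z_n^\pm$, and $\Pen_n$ is irreducible of dimension $3n-7$.
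\end{proposition}

\begin{proof}
The group $\mathrm{SL}_2\times\mathrm{SL}_2$ fixes all $p_{ij}$ and $q_{ij}$.
It moves a general pair $(\lambda,\wt\lambda)$ to one with
\[
 \lambda_n=\wt\lambda_n=(0,1)^T,\qquad \lambda_i=\nu_i(1,x_i)^T,\qquad \wt\lambda_i=\wt\nu_i(1,y_i)^T\quad(i<n).
\]
There $t_i=\wt\nu_i/\nu_i$ and $m_{ij}=(y_j-y_i)/(x_j-x_i)$.
The $t_i$ are independent of each other and of the points $(x_i,y_i)$, which gives the equality of ideals.

The slopes of $h$ general points determine the points up to translation and dilation: once the first two are placed, each further point is the intersection of two known lines.
Hence $\dim\ms_h=2h-3$, and the cone over $\Pen_n$ has dimension $(n-1)+(2n-5)=3n-6$.
\end{proof}

\subsection{Wheels and Cubics}

Fix a vertex $c\in V$, the \emph{center}. For vertices different from $c$, write
\[
 a_{ij}=m_{ci}-m_{ij},\qquad a_{v_1v_2\dots v_r}=a_{v_1v_2}a_{v_2v_3}\cdots a_{v_{r-1}v_r}.
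\]

\begin{definition}[\cite{Mar06}]
For distinct $v_1,\dots,v_k\in V\setminus\{c\}$, the polynomial of the \emph{wheel} with center $c$ and rim $v_1,\dots,v_k$ is
\[
 \tau(c;v_1\dots v_k)=a_{v_1v_2\dots v_kv_1}-a_{v_1v_k\dots v_2v_1}.
\]
Let $J_V\subset\C[m_V]$ be the ideal generated by the cubics $\tau(c;v_1v_2v_3)$, for all centers and rims.
\end{definition}

A wheel polynomial is invariant under rotation of the rim, changes sign under reversal, and is zero for $k=2$.
It lies in $I_V$.
Indeed, if the point $c$ is placed at the origin, then
\[
 x_ia_{ij}=y_i-m_{ij}x_i=y_j-m_{ij}x_j=x_ja_{ji},
\]
and we multiply these equations around the rim. In particular, $J_V\subseteq I_V$.

\begin{lemma}\label{lem:exchange}
Every wheel polynomial lies in $J_V$.
\end{lemma}

\begin{proof}
We use induction on the length $k$ of the rim. Let $k\geq4$, and call the rim vertices $1,\dots,k$.
Since $m_{4i}-m_{ij}=a_{ij}-a_{i4}$, the cubic $\tau(4;123)$ arises from $\tau(c;123)$ by replacing each $a_{ij}$ with $a_{ij}-a_{i4}$.
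Consider the telescoping identity
\begin{multline*}
 a_{12}a_{23}a_{31}-(a_{12}-a_{14})(a_{23}-a_{24})(a_{31}-a_{34})\\
 =a_{12}a_{23}a_{34}+a_{12}a_{24}(a_{31}-a_{34})+a_{14}(a_{23}-a_{24})(a_{31}-a_{34}).
\end{multline*}
Subtracting the same identity with $2$ and $3$ exchanged gives
\begin{equation}\label{eq:forward}
 \tau(c;123)-\tau(4;123)=a_{1234}-a_{1324}+\alpha\,a_{124}-\beta\,a_{134}+\gamma\,a_{14},
\end{equation}
where $\alpha=m_{34}-m_{13}$, $\beta=m_{24}-m_{12}$, and
\begin{align*}
 \gamma&=(m_{24}-m_{23})\alpha-(m_{34}-m_{23})\beta\\
 &=(m_{12}-m_{23})(m_{34}-m_{23})-(m_{13}-m_{23})(m_{24}-m_{23}).
\end{align*}
The permutation $(1\,4)(2\,3)$ sends $(\alpha,\beta,\gamma)$ to $(-\beta,-\alpha,\gamma)$.
So it turns \eqref{eq:forward} into the same relation for the reversed paths:
\begin{equation}\label{eq:backward}
 \tau(c;432)-\tau(1;432)=a_{4321}-a_{4231}+\alpha\,a_{421}-\beta\,a_{431}+\gamma\,a_{41}.
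\end{equation}
Multiply \eqref{eq:forward} by $a_{4\dots k1}$ and \eqref{eq:backward} by $a_{1k\dots4}$, and subtract.
This closes each path into a rim, and shows that $J_V$ contains
\[
 \tau(c;1234\dots k)-\tau(c;1324\dots k)+\alpha\,\tau(c;124\dots k)-\beta\,\tau(c;134\dots k)+\gamma\,\tau(c;14\dots k).
\]
The last three terms lie in $J_V$ by induction.
Hence, modulo $J_V$, any two consecutive vertices of a rim of length $k$ may be exchanged, and so the rim may be reordered at will.
Reversing it gives $\tau\equiv-\tau$, so $\tau\in J_V$.
\end{proof}

\subsection{Affine Slope Variety}

Group the variables into blocks, the \emph{block of $v$} being $\{m_{vj}\mid j>v\}$.
On each block use the graded reverse lexicographic order in which $m_{vj}\succ m_{vk}$ for $j<k$.
Compare two monomials in the block of the smallest $v$ at which they differ.
This monomial order is compatible with passing to subsets of $V$, and it satisfies
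\begin{equation}\label{eq:order}
 m_{ij}\succ m_{ik}\qquad\text{for all distinct $i,j,k$ with }j<k.
\end{equation}
The \emph{graph} of a monomial has vertex set $V$, and an edge $ij$ for each $m_{ij}$ dividing the monomial.

\begin{definition}
A path $d,v_1,\dots,v_r,c$ is \emph{forbidden} if $d>c>v_i$ for all $i$, and $v_1>v_r$.
A monomial is \emph{admissible} if its graph contains no forbidden path.
\end{definition}

For example, the only forbidden path on $\{1,2,3,4\}$ is $4,2,1,3$.

\begin{lemma}\label{lem:leading}
Every monomial that is not admissible lies in $\ini(J_V)$.
\end{lemma}

\begin{proof}
Let $d,v_1,\dots,v_r,c$ be forbidden. Then $r\geq2$, and $\tau(c;dv_1\dots v_r)\in J_V$ by Lemma~\ref{lem:exchange}.
By \eqref{eq:order}, the initial monomial of $a_{ij}=m_{ic}-m_{ij}$ is $m_{ij}$ if $j<c$, and $m_{ic}$ if $j=d$.
So the two products $a_{dv_1\dots v_rd}$ and $a_{dv_r\dots v_1d}$ have initial monomials
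\[
 m_{dv_1}m_{v_rc}\prod_{i<r}m_{v_iv_{i+1}}
 \qquad\text{and}\qquad
 m_{dv_r}m_{v_1c}\prod_{i<r}m_{v_iv_{i+1}}.
\]
They first differ in the block of $v_r$, where $m_{v_rc}\succ m_{v_rd}$.
Thus the initial monomial of the wheel is the first one, which is the product of the edges of the given path.
\end{proof}

\begin{proposition}\label{prop:admissible}
No admissible monomial lies in $\ini(I_V)$.
\end{proposition}

\begin{proof}
Let $o=\min V$ and $w=\max V$. We call the degree in the block of $o$ the \emph{$o$-degree}.

\smallskip
\emph{Step 1: send the point $o$ to infinity.}
Let $I'_V\subset\C[m_V]$ be the kernel of the substitution
\begin{equation}\label{eq:limit}
 m_{oi}\mapsto\frac1{x_i},\qquad m_{ij}\mapsto\frac{y_j-y_i}{x_j-x_i}\qquad(i,j\neq o).
\end{equation}
This ideal is prime and contains no variable.
Dilating the points shows that it is homogeneous for the $o$-degree.
If the point $o$ is placed at $(0,-1/\eps)$, then $\eps m_{oi}\to1/x_i$ as $\eps\to0$.
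Hence, for $f\in I_V$, the part of $f$ of highest $o$-degree lies in $I'_V$.
This part contains $\ini(f)$, so
\begin{equation}\label{eq:inclusion}
 \ini(I_V)\subseteq\ini(I'_V).
\end{equation}

We show by induction on $|V|$ that $\ini(I'_V)$ contains no admissible monomial.
For $|V|=2$ we have $I'_V=0$.
Let $|V|\geq3$, and suppose that $\mu=\ini(g)$ is admissible for some nonzero $g\in I'_V$.
We may take $g$ homogeneous for the $o$-degree.
Divisors of admissible monomials are admissible, so after dividing by a power of $m_{ow}$ we may also assume that $m_{ow}\nmid g$.
Since the order on the first block is reverse lexicographic, $m_{ow}\nmid\mu$.

\smallskip
\emph{Step 2: split the graph $G$ of $\mu$.}
Let $b$ be the largest neighbor of $o$ in $G$; if $o$ is isolated, let $b$ be any vertex other than $o$ and $w$.
In both cases $o<b<w$.
Let $W$ be the vertex set of the component of $o$ in $G-b$.

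Every vertex of $W$ is smaller than $b$.
Otherwise, take a shortest path $d,v_1,\dots,v_r=o$ in $G-b$ from the set of vertices larger than $b$ to $o$.
Then all $v_i<b$, and $v_1\neq o$ by the choice of $b$.
So $d,v_1,\dots,v_r,b$ is a forbidden path in $G$, which is impossible.

Put $V_1=W\cup\{b\}$ and $V_2=V\setminus W$.
These sets meet only in $b$.
Both are proper subsets of $V$ with at least two elements, since $o\in V_1\setminus V_2$ and $w\in V_2\setminus V_1$.
Every edge of $G$ lies in one of them, so $\mu=\mu_1\mu_2$ with admissible monomials $\mu_1\in\C[m_{V_1}]$ and $\mu_2\in\C[m_{V_2}]$.

\smallskip
\emph{Step 3: shrink $V_1$ to a point.}
Let $\rho:\C[m_V]\to\C[m_{V_1}]\otimes\C[m_{V_2}]$ fix the variables of the two factors, and act on the others by
\[
 m_{oj}\mapsto0,\qquad m_{ij}\mapsto m_{bj}\qquad(i\in W\setminus\{o\},\ j\notin V_1).
\]
Here $i<b$, so by \eqref{eq:order} the map $\rho$ sends each monomial to zero or to a monomial that is no larger.
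It fixes $\mu$, and therefore $\ini(\rho(g))=\mu$.

In \eqref{eq:limit}, replace $(x_i,y_i)$ by $(\eps x_i,\eps y_i)$ for all $i\in V_1\setminus\{o\}$, and then multiply the whole block of $o$ by $\eps$.
By homogeneity, $g$ still vanishes. Now let $\eps\to0$.
\begin{itemize}[itemsep=0pt, topsep=2pt]
\item The variables inside $V_1$, and those inside $V\setminus V_1$, keep their values \eqref{eq:limit}.
\item For $j\notin V_1$, we get $m_{oj}=\eps/x_j\to0$.
\item For $i\in V_1\setminus\{o\}$ and $j\notin V_1$, the slope $m_{ij}$ tends to $y_j/x_j$, the same limit as $m_{bj}$.
\end{itemize}
Thus $\rho(g)$ vanishes when the variables of $V_1$ take the values \eqref{eq:limit}, and those of $V_2$ are the slopes of a general configuration with $b$ at the origin.
These two sets of values depend on disjoint parameters, and slopes are translation invariant.
So $\rho(g)$ vanishes on $\mathbb V(I'_{V_1})\times\mathbb V(I_{V_2})$.
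By (G2), either $\mu_1\in\ini(I'_{V_1})$ or $\mu_2\in\ini(I_{V_2})$.
In view of \eqref{eq:inclusion} for $V_2$, both contradict the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubics}]
We have $J_V\subseteq I_V$.
Proposition~\ref{prop:admissible} and Lemma~\ref{lem:leading} give $\ini(I_V)\subseteq\ini(J_V)$, so $I_V=J_V$ by (G1).
\end{proof}

\begin{remark}
The same two statements show that the wheel polynomials form a Gr\"obner basis of $I_V$ for $\succ$.
Martin proved this for a graded lexicographic order \cite[Theorem 1.1]{Mar06}.
A reader willing to quote his theorem needs only Lemma~\ref{lem:exchange} to obtain Theorem~\ref{thm:cubics}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:pentad}]
By Proposition~\ref{prop:torus}, it remains to show that $P_n=I^p_n$.
Expanding the cubic gives a signed sum of the twelve Hamiltonian paths of $K_4$:
\[
 \tau(4;123)=\frac12\sum_{\sigma\in S_4}\sgn(\sigma)\,m_{\sigma(1)\sigma(2)}m_{\sigma(2)\sigma(3)}m_{\sigma(3)\sigma(4)}.
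\]
Joining both ends of these paths to $n$ produces the twelve pentagons of a pentad.
So in the coordinates \eqref{eq:torus} we have, as observed in \cite{KVY26},
\[
 \pen_{ijkln}=(t_it_jt_kt_l)^2\,\tau(l;ijk)\qquad\text{for distinct }i,j,k,l<n.
\]
By Proposition~\ref{prop:torus} and Theorem~\ref{thm:cubics}, the ideal $P_nZ_n^\pm$ is therefore generated by the pentads involving $n$.
As $P_n$ is prime and contains no variable, $P_n=P_nZ_n^\pm\cap Z_n$.
So these pentads lie in $P_n$, and by $S_n$-invariance all pentads do.
Hence $J^p_nZ_n^\pm=P_nZ_n^\pm$, and intersecting with $Z_n$ gives $I^p_n=P_n$.
\end{proof}

\end{document}
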